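# The compact bi-parameter $T1$ theorem from Mazur's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both directions of the Stockdale–Waters $T1$ theorem for compactness of bi-parameter Calderón–Zygmund operators. Cutting off and mollifying $T$ gives Hilbert–Schmidt operators whose testing data converge weakly to those of $T$. Mazur's lemma turns this into norm convergence of the data, and the classical $T1$ theorem for boundedness turns that into norm convergence of the operators. The same approximation proves necessity.

## 1. Introduction

### Previous results

David and Journé [DJ] proved the $T1$ theorem for boundedness, and Journé [J] extended it to product spaces. The one-parameter $T1$ theorem for compactness is due to Villarroya [V]. It was simplified by Mitkovski and Stockdale [MS]; see also [BLOT, FGW]. Cao, Yabuta and Yang [CYY] gave sufficient conditions for compactness in two parameters, including vanishing conditions on the kernels. Stockdale and Waters [SW, Theorem 1.1] removed the kernel conditions and proved the following theorem. Its terms are defined in Section 2, and $\widetilde T$ denotes the partial transpose, written $T_t$ in [SW].

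**Theorem.** *Let $T$ be a bi-parameter Calderón–Zygmund operator on $\mathbb R^{n_1}\times\mathbb R^{n_2}$. Consider the following conditions:*

- (i) *the product weak compactness property;*
- (ii) *the mixed weak compactness/CMO property;*
- (iii) $T1,\ T^t1\in \mathrm{CMO}(\mathbb R^{n_1}\times\mathbb R^{n_2})$;
- (iv) $\widetilde T1,\ \widetilde T^{\,t}1\in \mathrm{CMO}(\mathbb R^{n_1}\times\mathbb R^{n_2})$.

*If (i)–(iv) hold, then $T$ is compact on $L^2$. If $T$ is compact on $L^2$, then (i)–(iii) hold.*

The proof in [SW] is the only previous one we know. For sufficiency, it splits $T$ into four full paraproducts, four partial paraproducts and a cancellative remainder, and proves that each piece is compact. For this it develops a theory of partially localized operators, based on a vector-valued Riesz–Kolmogorov theorem. For necessity, it uses the one-parameter compact $T1$ theorem, product $H^p$ estimates with $p<1$, atomic decompositions and interpolation.

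### What is new

Our contribution is a simpler proof, in which one approximation argument gives both directions. We do not decompose $T$, and we use no compactness theorem for singular integrals or paraproducts and no $H^p$ theory for $p<1$. The only compact operators we need are those with smooth, compactly supported kernels.

The results we quote are the classical boundedness and duality theorems (A)–(C) of Section 2. One of them is Journé's theorem. For completeness, a short appendix derives it from boundedness estimates that [SW] also quote.

The proof gives slightly more. The smooth wavelet in (i) and (ii) may be replaced by any nonzero bounded function with compact support, such as the indicator of a cube. Section 6 recovers the endpoint theorem of [SW] and shows that (iv) is not necessary for compactness.

Passing to convex combinations of compact approximants is an old device in operator theory; see [ABJS]. Viewing a vanishing condition as membership in a vector-valued $C_0$ space is in the spirit of Perfekt [P]. Trading Hölder regularity for smallness of a kernel also occurs in [V, CYY].

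## 2. Definitions and classical facts

We write $\langle f,g\rangle=\int fg$ and $\mathcal D=C_c^\infty$. The norm $\|T\|$ is the $L^2$ operator norm. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

Let $G=\mathbb R^n\times(0,\infty)$ be the $ax+b$ group, with its left-invariant hyperbolic metric $d$. For $z=(x,t)$ put $f_z=t^{-n/2}f((\cdot-x)/t)$, so that $(f_u)_z=f_{zu}$. Fix three functions on $\mathbb R^n$:

- a nonzero bounded function $\psi$ with compact support (in [SW], a smooth mother wavelet);
- $\chi\in\mathcal D$ with $1_{B(0,1)}\le\chi\le 1_{B(0,2)}$;
- an even, nonnegative $\varphi\in\mathcal D$, supported in $B(0,1)$, with integral $1$.

Put $\chi_k=\chi(\cdot/k)$ and $\varphi^r=r^{-n}\varphi(\cdot/r)$. Since $\widehat\psi$ is real-analytic, it is nonzero almost everywhere. Hence the $\psi_z$ span a dense subspace of $L^2$. Let $\mathcal D_0$ consist of the test functions with mean zero.

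On $\mathbb R^{n_1}\times\mathbb R^{n_2}$ we use $G=G_1\times G_2$ and $d=d_1+d_2$. There $\psi_z,\chi_k,\varphi^r$ denote tensor products, and $\mathcal D_0$ denotes $\mathcal D_0\otimes\mathcal D_0$. In either setting, $z\to\infty$ means that $z$ leaves every compact subset of $G$, and
$$\rho(z,w)=e^{-d(z,w)}.$$

### Operators

Let $B$ be a Banach space and $0<\delta\le1$. A *$B$-valued $\delta$-form* on $\mathbb R^n$ is a bounded bilinear map $\Lambda:L^2\times L^2\to B$ such that
$$\Lambda(f,g)=\iint K(x,y)f(y)g(x)\,dx\,dy$$
for disjointly supported $f,g\in\mathcal D$. The kernel must satisfy, for $x\ne y$ and $|y-y'|\le|x-y|/2$,
$$
\|K(x,y)\|\le \frac{C}{|x-y|^n},\qquad
\|K(x,y)-K(x,y')\|,\ \|K(y,x)-K(y',x)\|\le\frac{C|y-y'|^\delta}{|x-y|^{n+\delta}}. \tag{1}
$$
Let $|K|_\delta$ be the best constant, and set
$$
\|\Lambda\|_\delta=|K|_\delta+\|\Lambda\|,\qquad
N_\delta(\Lambda)=|K|_\delta+\sup_{z\in G}\ \sup_{f,g\in\mathcal B}\|\Lambda(f_z,g_z)\|,
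$$
where $\mathcal B=\{f\in C_c^\infty(B(0,1)):\|\nabla f\|_\infty\le1\}$. The last term is the weak boundedness constant. Taking $B=\mathbb C$ and $\Lambda(f,g)=\langle Sf,g\rangle$ gives the Banach space $CZ_\delta(\mathbb R^n)$ of Calderón–Zygmund operators. Note that $\|S\|_{\delta/2}\le\|S\|_\delta$.

For a bounded operator $T$ on $L^2(\mathbb R^{n_1}\times\mathbb R^{n_2})$, define its *slices* $T^{(i)}$ and its partial transpose by
$$
\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle
=\langle T^{(i)}(f_i,g_i)f_j,g_j\rangle
=\langle \widetilde T(g_1\otimes f_2),f_1\otimes g_2\rangle .
$$
We write $T\in CZ_\delta$ if each $T^{(i)}$ has a kernel $K_i$ satisfying (1) with $B=CZ_\delta(\mathbb R^{n_j})$. This is a Banach space with norm $\|T\|_\delta=\|T\|+|K_1|_\delta+|K_2|_\delta$. The operator $T^{(i)}(f,g)$ has the scalar kernel $\langle K_j(x,y)f,g\rangle$, so
$$
\|T^{(i)}(f,g)\|_\delta\le\|T\|_\delta\|f\|_2\|g\|_2. \tag{2}
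$$
Thus $T^{(i)}$ is a $CZ_\delta(\mathbb R^{n_j})$-valued $\delta$-form.

As in [J, SW], a *bi-parameter Calderón–Zygmund operator* (CZO) is an operator $T\in CZ_\delta$, for some $\delta$, such that $\widetilde T$ is also bounded. Then $T,T^t,\widetilde T,\widetilde T^{\,t}$ all belong to $CZ_\delta$.

For $g\in\mathcal D_0$, (1) shows that $\Lambda(\chi_k,g)$ converges in $B$. Its limit is the usual $\Lambda(1,g)$. This defines $T1$ in one parameter and, applied in each variable, in two parameters. In both cases
$$
\langle T1,g\rangle=\lim_{k\to\infty}\langle T\chi_k,g\rangle,\qquad g\in\mathcal D_0. \tag{3}
$$

### The facts we quote

In two parameters, $H^1$ and BMO are the Chang–Fefferman product spaces. In both settings, CMO is the closure of $C_0$, or equivalently of $\mathcal D$, in BMO.

**(A) The $L^\infty$ estimate** ([MC]; [J] for two parameters). In one or two parameters, every $T\in CZ_\delta$ maps $L^\infty$ to BMO with norm $\lesssim\|T\|_\delta$. This requires no bound on $\widetilde T$.

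**(B) The $T1$ theorems for boundedness** ([DJ]; [J, Theorem 4]). Let $0<\delta<1$. For $S\in CZ_\delta(\mathbb R^n)$,
$$\|S\|_\delta\lesssim N_\delta(S)+\|S1\|_{\rm BMO}+\|S^t1\|_{\rm BMO}.$$
For a bi-parameter CZO $T\in CZ_\delta$, with its slices regarded as $CZ_\delta$-valued forms,
$$\|T\|_\delta\lesssim N_\delta(T^{(1)})+N_\delta(T^{(2)})+\sum_{V=T,\,T^t,\,\widetilde T,\,\widetilde T^{\,t}}\|V1\|_{\rm BMO}.$$

**(C) Duality.** In one or two parameters, $(H^1)^*=\mathrm{BMO}$ and $\mathrm{CMO}^*=H^1$. The space $\mathcal D_0$ is dense in $H^1$, and $\varphi^r*g\to g$ in $H^1$ as $r\to0$ for $g\in H^1$. See [CW] for one parameter, [CF, LTW] for two, and [HLW, PT] for factors of any dimension.

### The testing conditions

Conditions (i) and (ii) of the Theorem mean the following.

**(i)** For every $R>0$, $\ \sup_{w:\,d(z,w)\le R}|\langle T\psi_z,\psi_w\rangle|\to0$ as $z\to\infty$ in $G_1\times G_2$.

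**(ii)** For $V=T,T^t$ and $i=1,2$, we have $V^{(i)}(\psi_z,\psi_w)1\in\mathrm{CMO}(\mathbb R^{n_j})$ for all $z,w\in G_i$. Moreover, for every $R>0$, $\ \sup_{w:\,d(z,w)\le R}\|V^{(i)}(\psi_z,\psi_w)1\|_{\rm BMO}\to0$ as $z\to\infty$ in $G_i$.

We collect all the tests into one linear map with nine components:
$$
JT=\Big(\rho(z,w)\langle T\psi_z,\psi_w\rangle;\ \ \big(\rho(z,w)V^{(i)}(\psi_z,\psi_w)1\big)_{V=T,T^t;\ i=1,2};\ \ T1,\ T^t1;\ \ \widetilde T1,\ \widetilde T^{\,t}1\Big).
$$
By (2), (A) and the continuity of $z\mapsto\psi_z\in L^2$, each component is a bounded continuous function from a locally compact space $Y$ into $\mathbb C$ or BMO. Here $Y$ is $G\times G$, $G_i\times G_i$, or a single point. Let $\|JT\|$ be the largest of the nine supremum norms. The same estimates show, for every $\delta$, that
$$
\text{the first seven components of }JT\text{ have norm }\lesssim\|T\|_\delta,\ \text{ and the last two }\lesssim\|\widetilde T\|_\delta. \tag{4}
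$$

Let $E$ be the direct sum of the nine corresponding spaces $C_0(Y;X)$, where $X=\mathbb C$ or CMO. If $F(z,w)$ is bounded, then $\rho F$ vanishes at infinity exactly when $F$ vanishes at infinity on every strip $\{d(z,w)\le R\}$. Therefore
$$
\text{(i)–(iv) hold}\iff JT\in E,
$$
and (i)–(iii) are the corresponding statement for the first seven components.

## 3. Regularization

In one or two parameters, put
$$A_kf=\chi_k\cdot(\varphi^{1/k}*f),\qquad \Phi_kT=A_k^tTA_k.$$
The contractions $A_k$ and $A_k^t=A_k^*$ converge strongly to the identity on $L^2$. The map $\Phi_k$ commutes with full and partial transposition. The operator $\Phi_kT$ has the smooth, compactly supported kernel
$$\big\langle T\big(\chi_k\,\varphi^{1/k}(\cdot-y)\big),\ \chi_k\,\varphi^{1/k}(\cdot-x)\big\rangle,$$
so it is Hilbert–Schmidt.

**Lemma 1.** *In one or two parameters, $\|\Phi_kT\|_\delta\lesssim\|T\|_\delta$, uniformly in $k$.*

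*Proof.* We show that cutting off and mollifying are each uniformly bounded operations on $B$-valued $\delta$-forms. Neither increases $\|\Lambda\|$, so only (1) needs checking. Assume $\|\Lambda\|_\delta\le1$. By symmetry, it suffices to check size and smoothness in $y$.

The form $\Lambda(\chi_kf,\chi_kg)$ has kernel $\chi_k(x)\chi_k(y)K(x,y)$. The only new term in (1) is
$$\chi_k(x)\big(\chi_k(y)-\chi_k(y')\big)K(x,y).$$
If it is nonzero, then $x$ and one of $y,y'$ lie in $B(0,2k)$, so $|x-y|\le8k$. Its norm is therefore $\lesssim k^{-1}|y-y'||x-y|^{-n}\lesssim|y-y'||x-y|^{-n-1}$, which suffices.

The form $\Lambda(\varphi^r*f,\varphi^r*g)$ has kernel $K^r(x,y)=\Lambda(\varphi^r(\cdot-y),\varphi^r(\cdot-x))$. Since $\|\Lambda\|\le1$, this kernel is $O(r^{-n})$ and has Lipschitz constant $O(r^{-n-1})$. That gives (1) for $|x-y|\le10r$. Whenever $|x-y|>2r$, the value $K^r(x,y)$ is a fixed average of $K(x+u,y+v)$ over $|u|,|v|\le r$. So for $|x-y|>10r$ it inherits the size estimate, and also the smoothness estimate when $|y-y'|\le|x-y|/4$. For the remaining $y'$, smoothness follows from size.

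Taking $B=\mathbb C$ proves the lemma in one parameter. In two parameters,
$$
(\Phi_kT)^{(i)}(f,g)=\Phi_k\big(T^{(i)}(A_kf,A_kg)\big). \tag{5}
$$
Apply the result with $B=CZ_\delta(\mathbb R^{n_j})$ to the inner form, and the one-parameter case to the outer $\Phi_k$. ∎

**Lemma 2.** *Let $T$ be a bi-parameter CZO. Then $(J\Phi_kT)_k$ is a bounded sequence in $E$. If $JT\in E$, it converges weakly in $E$ to $JT$.*

*Proof.* Boundedness follows from (4) and Lemma 1, applied to $T$ and $\widetilde T$.

*Membership in $E$.* Fix $k$. The kernel of $\Phi_kT$ is smooth and supported in $Q\times Q$ for some product of balls $Q=Q_1\times Q_2$. Hence all its BMO-valued tests take values in $\mathcal D$. Since $\|\cdot\|_{\rm BMO}\lesssim\|\cdot\|_\infty$, the suprema in (i) and (ii) are at most $C_k\int_Q|\psi_z|$ and $C_k\int_{Q_i}|\psi_z|$, respectively. These tend to $0$ as $z\to\infty$, because $\int_{Q_i}|\psi_{(x,t)}|$ is $O(\min(t^{n_i/2},t^{-n_i/2}))$ and vanishes for $|x|>C_k(1+t)$.

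*Pointwise convergence.* Clearly $\langle(\Phi_kT)\psi_z,\psi_w\rangle\to\langle T\psi_z,\psi_w\rangle$. Next let $V\in CZ_\delta$, in one or two parameters, and let $g\in\mathcal D_0$. We have $A_k1=\chi_k$, and $A_kg=\varphi^{1/k}*g$ for large $k$. By (A), (C) and (3),
$$
\langle(\Phi_kV)1,g\rangle=\langle V\chi_k,\varphi^{1/k}*g\rangle=\langle V\chi_k,g\rangle+o(1)\longrightarrow\langle V1,g\rangle .
$$
The sequence $(\Phi_kV)1$ is bounded in BMO, so it converges to $V1$ against every element of $H^1$. This handles the last four components.

It also handles the four mixed components. Indeed, put $S=T^{(i)}(\psi_z,\psi_w)$. By (5), (2) and Lemma 1,
$$\|(\Phi_kT)^{(i)}(\psi_z,\psi_w)-\Phi_kS\|_\delta\to0.$$
By (A) and the case $V=S$, it follows that $(\Phi_kT)^{(i)}(\psi_z,\psi_w)1\to S1$ against $H^1$. The same applies to $T^t$.

*Weak convergence.* Suppose $JT\in E$. Let $U$ be the closed unit ball of $X^*$ with its compact weak* topology. Sending $F$ to the function $(y,\ell)\mapsto\ell(F(y))$ embeds $C_0(Y;X)$ isometrically in $C_0(Y\times U)$. Since $\mathrm{CMO}^*=H^1$, we have shown that each component of $J\Phi_kT-JT$ tends to $0$ boundedly and pointwise on $Y\times U$. By the Hahn–Banach and Riesz theorems, every functional on $C_0(Y;X)$ is given by a finite measure on $Y\times U$. Dominated convergence finishes the proof. ∎

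## 4. Small tests imply small norm

For a $B$-valued form put $\tau(\Lambda)=\sup_{z,w}\rho(z,w)\|\Lambda(\psi_z,\psi_w)\|$.

**Lemma 3.** *Let $\Lambda_m$ be $B$-valued $\delta$-forms with $\|\Lambda_m\|_\delta\le M$. If $\tau(\Lambda_m)\to0$, then $N_{\delta/2}(\Lambda_m)\to0$.*

*Proof.* Put $p_m(f,g)=\sup_z\|\Lambda_m(f_z,g_z)\|$. This is a seminorm in each variable, and it is at most $M\|f\|_2\|g\|_2$. Left invariance of $d$ gives
$$p_m(\psi_u,\psi_v)\le e^{d(u,v)}\tau(\Lambda_m)\to0.$$
The $\psi_u$ span a dense subspace. By equicontinuity, $p_m\to0$ uniformly on precompact subsets of $L^2\times L^2$. The set $\mathcal B$ is precompact by Arzelà–Ascoli, so the weak boundedness constants tend to $0$.

Now let $K_m$ be the kernel of $\Lambda_m$. Given $x\ne y$ and $0<r<1/8$, put
$$t=|x-y|,\quad z=(x,t),\quad \xi=(y-x)/t,\quad f=\varphi^r(\cdot-\xi),\quad g=\varphi^r.$$
Then $\Lambda_m(f_z,g_z)$ is an average of $t^nK_m(x+u,y+v)$ over $|u|,|v|\le rt$. By (1),
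$$
s_m:=\sup_{x\ne y}|x-y|^n\|K_m(x,y)\|\le\sup_{|\xi|=1}p_m\big(\varphi^r(\cdot-\xi),\varphi^r\big)+CMr^\delta .
$$
For fixed $r$, the functions on the right form a compact subset of $L^2$. Letting $m\to\infty$ and then $r\to0$ gives $s_m\to0$.

Finally, let $h=|y-y'|/|x-y|\le1/2$. Each difference in (1), multiplied by $|x-y|^n$, is at most
$$\min(Cs_m,Mh^\delta)\le(CMs_m)^{1/2}h^{\delta/2}.$$
Hence $|K_m|_{\delta/2}\to0$. ∎

We now apply Lemma 3 once in each variable.

**Lemma 4.** *Let $R_m$ be bi-parameter CZOs with $\sup_m\|R_m\|_\delta<\infty$. Suppose that either (a) $\|JR_m\|\to0$ or (b) $\|R_m\|\to0$. Then $\|R_m\|_{\delta/2}\to0$.*

*Proof.* Fix $i$, choose arbitrary $z_m,w_m\in G_i$, and put
$$S_m=\rho(z_m,w_m)\,R_m^{(i)}(\psi_{z_m},\psi_{w_m}).$$
By (2), this sequence is bounded in $CZ_\delta(\mathbb R^{n_j})$. Since $d=d_1+d_2$, the number $\tau(S_m)$ is at most the norm of the first component of $JR_m$. That norm tends to $0$ in both cases. Lemma 3 gives $N_{\delta/2}(S_m)\to0$.

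It follows that $\|S_m\|_{\delta/2}\to0$. In case (b), this holds because $\|S_m\|\to0$. In case (a), it follows from the one-parameter part of (B). Indeed, $S_m1$ and
$$S_m^t1=\rho(w_m,z_m)\,(R_m^t)^{(i)}(\psi_{w_m},\psi_{z_m})1$$
have BMO norm at most $\|JR_m\|$.

Now regard $R_m^{(i)}$ as a bounded sequence of $\delta$-forms with values in $B=CZ_{\delta/2}(\mathbb R^{n_j})$. Since $z_m,w_m$ were arbitrary, we have proved that $\tau(R_m^{(i)})\to0$. Lemma 3, with this $B$, gives $N_{\delta/2}(R_m^{(i)})\to0$ for $i=1,2$.

In case (b), the conclusion follows from the definition of $\|\cdot\|_{\delta/2}$. In case (a), it follows from the two-parameter part of (B) with exponent $\delta/2$. ∎

## 5. Proof of the Theorem

Let $T\in CZ_\delta$ be a bi-parameter CZO.

**Sufficiency.** Assume (i)–(iv), so that $JT\in E$. By Lemma 2, $J\Phi_kT\to JT$ weakly in $E$. By Mazur's lemma and the linearity of $J$, there are finite convex combinations $F_m$ of the operators $\Phi_kT$ such that
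$$\|J(T-F_m)\|\to0.$$
Lemma 1 and convexity give $\sup_m\|T-F_m\|_\delta<\infty$. By Lemma 4(a), $\|T-F_m\|\to0$. Each $F_m$ is Hilbert–Schmidt, so $T$ is compact.

**Necessity.** Assume that $T$ is compact. Since $A_k^*\to I$ strongly,
$$\|T-\Phi_kT\|\le\|(I-A_k^*)T\|+\|(I-A_k^*)T^*\|\to0.$$
Lemmas 1 and 4(b) improve this to
$$
\|T-\Phi_kT\|_{\delta/2}\to0. \tag{6}
$$
By (4) with exponent $\delta/2$, the first seven components of $J\Phi_kT$ converge uniformly to those of $JT$. By Lemma 2 they lie in the closed subspaces $C_0(Y;X)$, and hence so do their limits. This is (i)–(iii). ∎

## 6. Consequences

**Simultaneous compactness** [SW, Corollary 1.2]. Conditions (i)–(iv), taken together, are invariant under partial transposition. They therefore hold if and only if both $T$ and $\widetilde T$ are compact.

**Endpoint compactness** [SW, Theorem 1.3]. Let $T$ be a compact bi-parameter CZO. By (6) and (A), $\Phi_kT\to T$ in the norm of operators $L^\infty\to\mathrm{BMO}$. Applying this to $T^t$ and dualizing gives convergence as operators $H^1\to L^1$. An operator with kernel in $\mathcal D$ is compact from $L^\infty$ to $C_0$ and from $L^1$ to $L^1$. Hence $T$ is compact from $L^\infty$ to CMO and from $H^1$ to $L^1$.

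**Condition (iv) is not necessary.** On $\mathbb R\times\mathbb R$, Journé [J] constructed $V\in CZ_\delta$ with $\widetilde V$ unbounded. The norms $\|\Phi_kV\|_\delta$ are bounded by Lemma 1. The norms $\|\widetilde{\Phi_kV}\|$ are finite but unbounded, because these operators converge to $\widetilde V$ as forms on $\mathcal D\otimes\mathcal D$.

Normalizing a subsequence gives operators $F_m$ with kernels in $\mathcal D$ such that $\|F_m\|_\delta\le2^{-m}$ and $\|\widetilde F_m\|=1$. Conjugate them by translations so that their kernels are supported in $Q_m\times Q_m$ for disjoint squares $Q_m$. Then $T=\sum F_m\in CZ_\delta$ is compact, while $\widetilde T=\bigoplus\widetilde F_m$ is bounded and not compact. Thus $T$ is a compact bi-parameter CZO that satisfies (i)–(iii) and fails (iv).

## Appendix. Journé's inequality

The proof of the Theorem is complete. For the reader's convenience, we derive the two-parameter part of (B), in the form stated, by the usual paraproduct reduction of [DJ, J].

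Let $d\lambda=dx\,dt/t^{n+1}$. Fix a real $\theta\in\mathcal D_0$, supported in the unit ball, with $\int_G|\langle f,\theta_z\rangle|^2d\lambda=\|f\|_2^2$. Define
$$\langle\pi_bf,g\rangle=\int_G\langle b,\theta_z\rangle\,(\varphi^t*f)(x)\,\langle g,\theta_z\rangle\,d\lambda(z),\qquad z=(x,t),$$
using tensor products in two parameters. We use two standard estimates.

- **Paraproducts** ([DJ]; [J, p. 78]). The integral converges absolutely, and $\|\pi_b\|\lesssim\|b\|_{\rm BMO}$. In two parameters, also $\|\widetilde{\pi_b}\|\lesssim\|b\|_{\rm BMO}$. In one parameter, $\pi_b\in CZ_1$, $\pi_b1=b$ and $\pi_b^t1=0$.
- **Almost diagonality in one parameter** ([MC]; [MS, Section 4]). There is a kernel $L\ge0$ defining a bounded operator on $L^2(G,\lambda)$ such that $|\langle S\theta_z,\theta_w\rangle|\le N_\delta(S)L(z,w)$ whenever $S\in CZ_\delta(\mathbb R^n)$ and $S1=S^t1=0$.

*Step 1.* In one parameter put $PS=\pi_{S1}+(\pi_{S^t1})^t$. By (A), $\|PS\|\lesssim\|S\|_\delta$. We claim that also $N_\delta(PS)\lesssim N_\delta(S)$.

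Assume $N_\delta(S)\le1$. Splitting $1$ into $\chi((\cdot-x)/2t)$ and a tail gives $|\langle S1,\theta_z\rangle|\lesssim t^{n/2}$. So $\pi_{S1}$ has kernel $\int_0^\infty k_t\,dt/t$, where $k_t(x,y)$ is supported in $|x-y|\le2t$, has mean zero in $x$, and satisfies $|k_t|+t|\nabla k_t|\lesssim t^{-n}$. Against two elements of $\mathcal B$ placed at scale $s$, the kernel $k_t$ contributes $O(\min(t/s,(s/t)^n))$. Integrating these bounds in $t$ gives $N_\delta(\pi_{S1})\lesssim1$. The other term is symmetric, which proves the claim. Almost diagonality now gives
$$
|\langle(S-PS)\theta_z,\theta_w\rangle|\lesssim N_\delta(S)L(z,w). \tag{7}
$$

*Step 2.* Let $V$ be a bounded quadrilinear form in $(f_1,f_2,g_1,g_2)$ whose slice $V^{(i)}$ is a $\delta$-form with values in the bounded operators on $L^2(\mathbb R^{n_j})$. Define $P_iV$ by freezing $(f_j,g_j)$ and applying $P$ in $(f_i,g_i)$. Put $W=V-P_iV$. Taking the supremum of (7) over unit vectors $f_j,g_j$ gives
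$$\|W^{(i)}(\theta_z,\theta_w)\|\lesssim N_\delta(V^{(i)})L(z,w).$$
For a finite sum of tensors $f$, let $f[z]\in L^2(\mathbb R^{n_j})$ be its pairing with $\theta_z$ in the $i$th variable. The reproducing formula in that variable yields
$$
|\langle Wf,g\rangle|\lesssim N_\delta(V^{(i)})\iint L(z,w)\|f[z]\|_2\|g[w]\|_2\,d\lambda(z)\,d\lambda(w)\lesssim N_\delta(V^{(i)})\|f\|_2\|g\|_2. \tag{8}
$$

*Step 3.* Write
$$T=(T-P_1T)+(P_1T-P_2P_1T)+P_2P_1T.$$
By (8), the first term has norm $\lesssim N_\delta(T^{(1)})$. We have $(P_1T)^{(2)}=P\circ T^{(2)}$ and $\|PS\|\lesssim\|S\|_\delta$. So (8) bounds the second term by $CN_\delta(T^{(2)})$, with $T^{(2)}$ regarded as $CZ_\delta$-valued. Inserting the definition of $P$ twice shows that the last term is
$$
\pi_{T1}+(\pi_{T^t1})^t+\widetilde{\pi_{\widetilde T1}}+\big(\widetilde{\pi_{\widetilde T^{\,t}1}}\big)^t .
$$
The paraproduct estimate bounds it by the four BMO norms. This proves the two-parameter inequality in (B). ∎
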